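\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathfrak m}
\newcommand{\vv}{\mathfrak v}
\newcommand{\dd}{\mathsf d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Coalescence versus mass exchange]{Coalescence versus Mass Exchange for Clusters of Weakly Interacting Diffusions on the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ Brownian particles on the circle with a mean-field attraction of range $\ell$ and depth $\beta$, started from finitely many clusters. Two coarsening mechanisms have been predicted for this system: clusters diffuse and merge, and they exchange mass through a dilute vapour. We derive both mechanisms and locate the transition between them.

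If $\beta\gg\log(N/\ell)$, the clusters converge to coalescing Brownian motions whose diffusivities are the inverse masses. If $\log N$ is of order $\beta$ or larger, a light cluster evaporates. We find its lifetime, including the Eyring--Kramers prefactor, and the way its mass is shared. This covers the critical window, where evaporation and motion have the same time-scale, and it proves dynamical metastability for the McKean--Vlasov equation.

Following an idea of Kim and Landim, we do not describe the collision of two clusters. We only show that it is short.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

\subsection{Weakly Interacting Diffusions with Short-Range Attraction}

Let $w:\mathbb R\to\mathbb R$ be even, continuous, and zero outside $(-1,1)$. Assume that $w$ has four bounded continuous derivatives on $(-1,1)$ and that
\[
w'>0\ \text{ on }(0,1),\qquad q:=w''(0)>0 .
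\]
Set $\Delta:=-w(0)$ and $w'(\pm1):=0$. The force may jump at $\pm1$, so the Hegselmann--Krause potential $w(x)=\frac12(x^2-1){\bf 1}\{|x|\le1\}$ is included. On $\mathbb T=\mathbb R/\mathbb Z$, consider
\begin{equation}\label{sde}
dX^i=-\frac1N\sum_{j=1}^NW'(X^i-X^j)\,dt+\sqrt2\,dB^i,\qquad W(x):=\beta\,w(x/\ell)\quad(|x|\le\tfrac12),
\end{equation}
where $B^1,\dots,B^N$ are independent Brownian motions. The drift is bounded, so there is a unique strong solution \cite{Ver}. The depth $\beta$ and the range $\ell<1/4$ depend on $N$, and $\beta\to\infty$. (In \cite{GGHPS}, $\beta$ is written $\gamma\ell$.) Let $\mu^N(t):=N^{-1}\sum_i\delta_{X^i(t)}$, and let ${\rm dist}$ be the Wasserstein-$1$ distance.

Fix $k\ge2$ distinct points $x_1,\dots,x_k\in\mathbb T$ in cyclic order, with indices read modulo $k$. The initial condition is
\begin{equation}\label{init}
\mu^N(0)=\sum_{a=1}^km_a^N\delta_{x_a},\qquad m_a^N\to m_a>0 .
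\end{equation}

System \eqref{sde} is a standard model of noisy opinion dynamics. Garnier, Papanicolaou and Yang \cite{GPY} predicted that its clusters behave as coalescing heavy Brownian motions. Gerber, Gvalani, Hairer, Pavliotis and Schlichting \cite{GGHPS} argued that two effects compete:
\begin{enumerate}
\item \emph{coalescence}: clusters diffuse and merge in a time of order $N$;
\item \emph{mass exchange}: a cluster of mass $m$ leaks particles to its neighbours. It looks stable for a time of order $e^{\beta\Delta m}$ and then vanishes abruptly.
\end{enumerate}
They proposed a reduced model with both effects, and argued that only the second survives in the mean-field equation. These predictions rest on heuristics and simulations.

Related rigorous results concern other models. The Brownian motion of a single cluster on the time-scale $N$ was obtained for plane rotators in \cite{BGP}. Funaki \cite{Fun} proved coagulation of one-dimensional crystals at temperatures so low that no bond breaks. In our setting the binding energy $\beta\Delta/N$ of a pair may tend to zero, so a cluster is held together only collectively.

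The purpose of this article is to prove both predictions and to determine when each applies.

\subsection{Convergence to Coalescing Heavy Brownian Motions}

Fix $\ell_0\in[0,1/4)$ smaller than all distances between the $x_a$. Define a process $\mu^\infty$ with $\mu^\infty(0)=\sum_am_a\delta_{x_a}$ as follows. An atom of mass $m$ moves as a Brownian motion of variance $2t/m$, independently of the others. When two atoms reach distance $\ell_0$, they are replaced by one atom at their barycentre, carrying both masses. For $\ell_0=0$, this is the analogue on the circle of the finite modified massive Arratia flow \cite{Kon,KvR}.

\begin{thm}\label{thm1}
Assume that $\ell\to\ell_0$ and
\begin{equation}\label{cold}
\beta/\log(N/\ell)\to\infty .
\end{equation}
Then $\mu^N$ and $\mu^\infty$ can be coupled so that, for all $t_0,\eta>0$,
\[
\sup_t\,{\rm dist}\big(\mu^N(Nt),\mu^\infty(t)\big)\to0\quad\text{in probability}.
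\]
The supremum runs over the times $t\le t_0$ at distance at least $\eta$ from the merging times of $\mu^\infty$. If $\ell_0=0$, one may take $\eta=0$.
\end{thm}

We prove Theorem \ref{thm1} in Section \ref{sec2}.

\subsection{Mass Exchange and the Critical Window}

Suppose now that $m_1<m_a$ for all $a\ne1$. Define
\begin{equation}\label{UTheta}
U(m):=\frac1\ell\sqrt{\frac{e\beta q\,m^3}{2\pi}}\;e^{-\beta\Delta m},\qquad \Theta:=\frac1{\beta\Delta\,U(m_1^N)} .
\end{equation}
It will turn out that $U(m)$ is the density of the vapour next to a cluster of mass $m$. We assume that
\begin{equation}\label{warm}
\ell\to0,\qquad\log(1/\ell)=o(\beta),\qquad\Theta/N\to\vartheta\in[0,\infty).
\end{equation}
The last condition holds with $\vartheta=0$ whenever $\liminf\beta^{-1}\log N>\Delta m_1$.

Let $\xi_1,\dots,\xi_k$ be independent Brownian motions on $\mathbb T$, where $\xi_a$ starts from $x_a$ and has variance $2\vartheta t/m_a$. Let $\zeta_*\le\infty$ be the first time two of them meet. Let $d^+(t)$ and $d^-(t)$ be the lengths of the arcs from $\xi_1(t)$ to $\xi_2(t)$ and from $\xi_k(t)$ to $\xi_1(t)$. Define
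\[
\zeta:=\inf\Big\{t<\zeta_*:\int_0^t\Big(\frac1{d^+(s)}+\frac1{d^-(s)}\Big)ds=1\Big\},\qquad\inf\emptyset:=\infty .
\]

\begin{thm}\label{thm2}
Under \eqref{warm}, $\mu^N$ and $\xi$ can be coupled so that the following limits hold in probability.
\begin{enumerate}
\item For every $\eta>0$, uniformly in $t\le\zeta\wedge\zeta_*-\eta$,
\[
{\rm dist}\Big(\mu^N(\Theta t),\sum_am_a\delta_{\xi_a(t)}\Big)\to0 .
\]
\item There are random times $\tau_N$ such that, on the event $\{\zeta<\zeta_*\}$, we have $\tau_N/\Theta\to\zeta$ and
\begin{equation}\label{lever}
\mu^N(\tau_N)\to\sum_{a\ne1}m_a\delta_{\xi_a(\zeta)}+m_1\,\frac{d^-(\zeta)\,\delta_{\xi_2(\zeta)}+d^+(\zeta)\,\delta_{\xi_k(\zeta)}}{d^+(\zeta)+d^-(\zeta)} .
\end{equation}
\end{enumerate}
\end{thm}

If $\vartheta=0$, the clusters do not move and $\zeta=d^+d^-/(d^++d^-)$. If $\vartheta>0$, both effects are present in the limit, and the lifetime of the lightest cluster is a functional of the Brownian paths. Theorem \ref{thm2} is proved in Sections \ref{sec3} and \ref{sec4}. It has two consequences.

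\begin{cor}[The threshold]\label{cor1}
Let $\ell\to0$ and $\log(1/\ell)=o(\beta)$. The locally uniform convergence in Theorem \ref{thm1} holds for every initial condition \eqref{init} if and only if $\beta/\log N\to\infty$.
\end{cor}

\begin{cor}[Dynamical metastability]\label{cor2}
Let $\rho$ be the solution of the McKean--Vlasov equation
\[
\partial_t\rho=\partial_x^2\rho+\partial_x(\rho\,W'*\rho),\qquad\rho_0=\sum_am_a\delta_{x_a},
\]
where $m_1<m_a$ for $a\neq1$. Let $\beta\to\infty$ and $\ell\to0$ with $\log(1/\ell)=o(\beta)$. Then the conclusions of Theorem \ref{thm2} hold for $\rho$, with $\vartheta=0$, $m_1^N=m_1$ and deterministic times $\tau_N$.
\end{cor}

\begin{rem}
Behind Theorem \ref{thm2} is the exchange law
\begin{equation}\label{ode}
\dot m_a=\sum_\pm\frac{U(m_{a\pm1})-U(m_a)}{d_a^\pm},
\end{equation}
where $d_a^\pm$ are the two gaps adjacent to cluster $a$. This is an Eyring--Kramers law of the kind proposed in \cite{GGHPS}. Proposition \ref{step} makes it rigorous, with an error that is small compared with the largest flux.
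\end{rem}

\begin{rem}
Theorem \ref{thm1} follows the system through all its mergers. Theorem \ref{thm2} follows it only up to the first evaporation or collision. We do not prove that the picture continues afterwards: when $\beta=O(\log N)$, this requires control of the last $o(N)$ particles of a dissolving cluster. We also do not treat ties for the lightest mass, or the infinitely many initial clusters needed for the full Arratia flow, which is the subject of a conjecture in \cite{GGHPS}.
\end{rem}

Our strategy comes from the work of Kim and Landim \cite{KL} on the condensing inclusion process. They estimate the motion of separated condensates precisely, and for two condensates in contact they bound only the time needed to coalesce. The same division is useful here. When two clusters touch, the barrier between them disappears, particles are torn off, and a new well may open in the middle. The reduction to a birth-and-death chain used in \cite{KL} has no counterpart for \eqref{sde}. We use instead the fact that attraction decreases every convex statistic of the positions. This gives a smoothed diameter which is essentially a supermartingale, whatever happens inside.

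For separated clusters we test the dynamics against approximate equilibrium potentials, as in \cite[Section 3.1]{KL}; see also \cite{ET} for a single diffusion in a fixed potential. The additional difficulty is that our potential is produced by the particles, and it must be known to within $o(1/\beta)$.

Section \ref{sec2} bounds the coalescing time. Section \ref{sec3} deduces Theorem \ref{thm2} and the corollaries from a one-step estimate, which is proved in Section \ref{sec4}. Appendix \ref{secA} contains two pathwise bounds on the extreme particles.

\subsection{Microscopic Coordinates}

Let $\Lambda:=1/\ell$, $Y^i_t:=\Lambda X^i(\ell^2t/\beta)\in\mathbb R/\Lambda\mathbb Z$ and $\nu_t:=N^{-1}\sum_i\delta_{Y^i_t}$. After rescaling the Brownian motions,
\begin{equation}\label{micro}
dY^i=-(w'*\nu_t)(Y^i)\,dt+\sqrt{2/\beta}\,dB^i .
\end{equation}
The original time $N$ corresponds to the time $N\beta\Lambda^2$ in \eqref{micro}. If $f'$ is Lipschitz, It\^o's formula gives
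\begin{equation}\label{ito}
d\la\nu,f\ra=\big\la\nu,\beta^{-1}f''-(w'*\nu)f'\big\ra\,dt+dM^f,\qquad d[M^f,M^g]=\frac2{N\beta}\la\nu,f'g'\ra\,dt .
\end{equation}
Since $w'$ is odd,
\begin{equation}\label{pair}
\la\nu,(w'*\nu)f'\ra=\iint_{0<x-y<1}\big(f'(x)-f'(y)\big)\,w'(x-y)\,\nu(dx)\nu(dy).
\end{equation}
A pair contributes zero to \eqref{pair} if $f$ is affine between its two points, and a nonnegative amount if $f$ is convex. We write $\omega(r):=\min_{[r,1-r]}w'>0$. We often use the bound $\mathbb P(\sup|M|\ge x,\ [M]\le y)\le2e^{-x^2/2y}$ for continuous martingales starting from $0$.

\section{Coalescing Time and Proof of Theorem \ref{thm1}}\label{sec2}

Assume \eqref{cold}. An \emph{isolated group} is a set of particles evolving on $\mathbb R$ by \eqref{micro}, with $\nu$ equal to $N^{-1}$ times the sum of the Dirac masses of that set only. Its mass is $m=\nu(\mathbb R)$. The internal forces cancel, so its barycentre is a Brownian motion of variance $2t/(N\beta m)$. Let $L_t$ and $R_t$ be its leftmost and rightmost positions.

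\begin{prop}\label{coal}
Fix $m_0,\eta>0$. The following holds for all small $\eps>0$ and then all large $N$. Let an isolated group start in $[-\eps,\eps]\cup[1-\eps,1+\eps]$, with mass at least $m_0$ in each interval. With probability at least $1-\eta$, its diameter drops to $\eta$ before time $\eta N\beta$, and before any particle leaves $[-\eta,1+\eta]$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm1} under Proposition \ref{coal}]
We argue by induction on $k$. We allow each initial cluster to have microscopic diameter $o(1)$, with macroscopic barycentre converging to $x_a$. Choose $\eps_N\to0$ so slowly that
\begin{itemize}
\item the initial diameters are at most $\eps_N/8$;
\item Lemma \ref{contract} applies with $r=\eps_N/4$, on an event of probability tending to $1$;
\item Proposition \ref{coal} applies with $\eps=\eps_N$ and some $\eta_N\to0$.
\end{itemize}
Let the $k$ clusters evolve as isolated groups. Their diameters stay below $\eps_N/4$. In the units of the theorem, their barycentres are independent Brownian motions of variances $2t/m_a^N$. This settles $k=1$.

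For $k\ge2$, this evolution agrees with the true one until two barycentres are at microscopic distance $1+3\eps_N/4$. That time and the paths up to it converge in law to the first merging time of $\mu^\infty$ and its paths. At the first merging time, all other distances almost surely exceed $\ell_0$, because Brownian motion does not hit affine sets of codimension two.

Apply Proposition \ref{coal} to the union of the two clusters. With probability tending to $1$, it becomes a group of diameter at most $\eta_N$ within a time $\eta_N\ell^2$ in the units of the theorem. Meanwhile it stays in an interval of macroscopic length $\ell(1+2\eta_N)$. Its barycentre and those of the other groups move by $o(1)$, so the other groups remain out of range.

The strong Markov property and the induction hypothesis now give the joint convergence in law of the merging times and of the paths between them. Skorokhod's representation theorem provides the coupling. If $\ell_0=0$, a colliding pair has macroscopic diameter $o(1)$, so no times need to be excluded.
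\end{proof}

We turn to Proposition \ref{coal}. Let $m,m'\ge m_0$ be the initial masses on the left and on the right. Put $r:=m_0/16$ and $t_*:=\eps^{3/2}N\beta$. Let $\tau$ be the minimum of $t_*$ and the first time at which one of the conditions
\begin{equation}\label{bip}
-2r\le L_t,\quad R_t\le1+2r,\quad\nu_t([-2r,r])\ge\frac{m_0}2,\quad\nu_t([1-r,1+2r])\ge\frac{m_0}2
\end{equation}
fails. These conditions are closed, so they hold on $[0,\tau]$. Throughout, $\eps$ is small in terms of $m_0$, and $o(1)$ refers to $N\to\infty$ with $\eps$ fixed.

\subsection{Soft Edges}

Define
\[
K:=\frac{\beta\eps\,\omega(\eps/8)}4,\qquad\phi(x):=\frac1K\log\big(1+e^{-Kx}\big),\qquad\theta(x):=\frac1{1+e^{-Kx}} .
\]
Then $(-x)_+\le\phi\le(-x)_++K^{-1}$, $\phi'=\theta-1$ and $\phi''=K\theta(1-\theta)$. The \emph{soft edges} $S_t$ and $S'_t$ are the unique solutions of
\[
\int\phi(x-S_t)\,\nu_t(dx)=\eps,\qquad\int\phi(S_t'-x)\,\nu_t(dx)=\eps .
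\]
Each statement about $S$ has a mirror image for $S'$. For $t\le\tau$ and $z>0$,
\begin{equation}\label{soft}
\nu_t((-\infty,S_t-z])\le\eps/z,\qquad S_t\le2r,\qquad\nu_t((-\infty,S_t-\eps/4])\ge\eps .
\end{equation}
The first bound is Markov's inequality. The second follows from the first and \eqref{bip}. The third follows from
\[
\tfrac34\eps\le\int(S_t-x)_+\,\nu_t(dx)\le\tfrac14\eps+4r\,\nu_t((-\infty,S_t-\eps/4]).
\]
In particular, $S_0\ge-\eps$ and $S_0'\le1+\eps$.

\begin{lem}\label{super}
There are continuous martingales $M,M'$ starting from $0$ such that, for $s\le t\le\tau$,
\[
S_t-S_s\ge M_t-M_s-o(1),\qquad S'_t-S'_s\le M'_t-M'_s+o(1).
\]
On $[0,\tau]$, the brackets of $M$ and $M'$ grow at rate at most $4/(\eps N\beta)$. The bracket of $M'-M$ grows at rate at least $1/(2N\beta)$.
\end{lem}

\begin{proof}
Write $\phi'_i=\phi'(Y^i-S)$ and $\phi''_i=\phi''(Y^i-S)$. Let $P:=-N^{-1}\sum_i\phi_i'$, so that $P\ge\eps/2$ by \eqref{soft}. Implicit differentiation gives
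\[
\partial_iS=p_i:=\frac{-\phi_i'}{NP},\qquad\partial_i^2S=-\frac1{NP}\sum_j\phi_j''\,(\delta_{ij}-p_i)^2 .
\]
The $p_i$ are nonnegative and sum to $1$, so $\sum_i(\delta_{ij}-p_i)^2\le2$. By It\^o's formula and \eqref{pair}, $S$ has martingale part $dM=\sqrt{2/\beta}\sum_ip_i\,dB^i$, and its drift is at least
\begin{equation}\label{driftS}
\frac1P\bigg[\iint_{y<x}\big(\theta(x-S)-\theta(y-S)\big)w'(x-y)\,\nu(dx)\nu(dy)-\frac2\beta\int\phi''(x-S)\,\nu(dx)\bigg].
\end{equation}

Let $J:=[S-\eps/8,S+1/4]$. If $x\in J$ and $-2r\le y\le S-\eps/4$, then $\eps/8\le x-y\le1/2$ and $\theta(y-S)\le\theta(x-S)/2$. All other pairs contribute nonnegative amounts. By \eqref{soft}, the double integral is therefore at least
\[
\frac{\eps\,\omega(\eps/8)}2\int_J\theta(x-S)\,\nu(dx)\ \ge\ \frac2\beta\int_J\phi''(x-S)\,\nu(dx).
\]
Outside $J$ we have $\phi''(x-S)\le Ke^{-K\eps/8}$. Hence \eqref{driftS} is at least $-C\eps^{-1}e^{-K\eps/8}$, which is $o(1/t_*)$ by \eqref{cold}.

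The upper bound on the bracket follows from $\sum_ip_i^2\le1/(NP)$. Let $p_i'$ be the weights for $S'$. The particles to the left of $1/2$ carry total weight $1-o(1)$ for $p$ and $o(1)$ for $p'$. The Cauchy--Schwarz inequality gives $\sum_i(p_i'-p_i)^2\ge1/(4N)$, which is the lower bound.
\end{proof}

The true edge follows the soft one. Let $\rho:=4\eps/m_0$, and let $\mathcal G_\kappa$ be the event defined in Appendix \ref{secA}.

\begin{lem}\label{follow}
There is $t_1=t_1(\eps,m_0)$ such that the following holds on $\mathcal G_\kappa$, for all small $\kappa$. Suppose that $S\ge z\ge-r$ on an interval $[t,t']\subset[0,\tau]$. Then $L\ge z-3\rho$ on $[t+t_1,t']$. If also $L_t\ge z-2\rho$, then $L\ge z-3\rho$ on all of $[t,t']$.
\end{lem}

\begin{proof}
By \eqref{bip} and \eqref{soft}, the interval $[z-\rho,r]$ carries mass at least $m_0/4$ throughout $[t,t']$. It is contained in $[z'+\rho,z'+1-\rho]$ for every $z'\in[-2r,z-2\rho]$. Apply Lemma \ref{push} repeatedly at the levels $z_0:=\min(L_t,z-2\rho)$ and $z_{j+1}:=\min(z_j+c,z-2\rho)$. The level $z-2\rho$ is reached after a bounded number of steps. During a step, $L$ lies at most $C\kappa\le\rho$ below the current level.
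\end{proof}

\subsection{Proof of Proposition \ref{coal}}

We need one more convex statistic. Let $f$ be smooth and convex, with $f=0$ on $(-\infty,\frac13]$ and $f(x)=x-\frac12$ on $[\frac23,\infty)$. A point $x\in[\frac13,\frac23]$ is within range of both masses in \eqref{bip}. Its pairs with them contribute to \eqref{pair} at least
\[
\tfrac12m_0\,\omega(1/8)\,\big[f'(x)+(1-f'(x))\big]=\tfrac12m_0\,\omega(1/8)
\]
per unit mass at $x$. This exceeds $f''(x)/\beta$, so $\la\nu,f\ra$ has nonpositive drift on $[0,\tau]$. The same holds for $f(1-\cdot)$.

The martingale parts of these two statistics, and also $M$ and $M'$, have brackets at most $4\eps^{1/2}$ at time $\tau$. By Doob's inequality, all four stay in $[-\eps^{1/5},\eps^{1/5}]$ with probability at least $1-16\eps^{1/10}$. We work on this event and on $\mathcal G_\kappa$, with $\kappa$ small in terms of $\eps$. Lemma \ref{super} and Lemma \ref{follow} with $z=-2\eps^{1/5}$ give
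\begin{equation}\label{hull}
-3\eps^{1/5}\le L_t\le R_t\le1+3\eps^{1/5}\qquad\text{for }t\le\tau .
\end{equation}
We show that the diameter drops below $1-\eps^{4/5}$.

\emph{Case 1: $\tau<t_*$.} By \eqref{hull}, one of the two mass conditions in \eqref{bip} is about to fail. By symmetry, assume that $\nu_\tau((-\infty,r))<m_0/2$. Then $\nu_\tau([r,\infty))\ge m'+m_0/2$. On the other hand, $\la\nu_\tau,f\ra\le m'/2+2\eps^{1/5}$, so
\[
\nu_\tau([1-r,\infty))\le\frac{m'+4\eps^{1/5}}{1-2r}\le m'+\frac{m_0}4 .
\]
Thus $[r,1-r]$ carries mass at least $m_0/4$. Apply Lemma \ref{push} at both ends of \eqref{hull}, with parameters $r/2$ and $m_0/4$. After a bounded time the diameter is at most $1+6\eps^{1/5}-2c\le1-c$, where $c>0$ does not depend on $\eps$.

\emph{Case 2: $\tau=t_*$.} Then $[M'-M]_{t_*/2}\ge\eps^{3/2}/4$. Represent $M'-M$ as a time-changed Brownian motion. Outside an event of probability $C\eps^{1/20}$, it hits $-2\eps^{4/5}$ at a stopping time $t\le t_*/2$. Lemma \ref{super} gives
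\[
S_t'-S_t\le1+2\eps-2\eps^{4/5}+o(1).
\]
On $[t,t+t_1]$ the brackets of $M$ and $M'$ grow by $o(1)$. So $S\ge S_t-\eps$ and $S'\le S'_t+\eps$ on this interval, with probability $1-o(1)$. By Lemma \ref{follow}, the diameter at time $t+t_1$ is at most $S_t'-S_t+2\eps+6\rho\le1-\eps^{4/5}$.

In both cases, Lemma \ref{contract} brings the diameter below $\eta$ within a further time that does not depend on $\kappa$ or $N$. After time $\tau$, the ends move outward by at most $C\kappa$ per unit time, by Lemma \ref{push}. So the group stays in $[-\eta,1+\eta]$ if $\kappa$ is small. The total time is at most $t_*+O(1)\le\eta N\beta$. The total failure probability is at most $C\eps^{1/20}+o(1)$. \qed

\section{One-Step Estimate and Proof of Theorem \ref{thm2}}\label{sec3}

From now on, assume \eqref{warm}. Every power of $\beta\Lambda$ is then $e^{o(\beta)}$. Let $u:=\ell U$, the vapour density in microscopic units.

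Fix $\delta>0$ smaller than $m_1$ and than all initial gaps. Choose $r\in(0,1/8)$ such that $w''\ge q/2$ on $[-4r,4r]$. Set
\[
\alpha:=\delta\,(w(r)+\Delta)/20,\qquad T:=e^{\alpha\beta},\qquad\mathfrak t:=\ell^2T/\beta .
\]
We divide time into steps of microscopic length $T$, that is, of original length $\mathfrak t$. A step is long enough for the vapour to become stationary, and too short for the clusters to change.

Consider centres $c_1,\dots,c_k\in\mathbb R/\Lambda\mathbb Z$ in cyclic order, and masses $\m_1,\dots,\m_k$. Let $\dd(x)$ be the distance from $x$ to the nearest centre, and let $d_a^\pm$ be the macroscopic gaps adjacent to $\ell c_a$. Put $\m:=\min_a\m_a$ and $\bar u:=u(\m)$. For large $\beta$, the function $u$ is decreasing on $[\delta,1]$.

Fix $\eps\in(0,r)$ with $\eps(\Delta+2\|w'\|_\infty)\le\alpha/8$. Define
\[
G(x):=(1-\eps)\,\m\int_0^xw'{\bf 1}_{[\eps,1-\eps]},\qquad
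\psi(x):=\int_0^x\min\Big(\frac y\eps,1\Big)e^{\beta G(y)}\Big(1-\frac{(y-1+\eps)_+}\Lambda\Big)dy .
\]

\begin{defn}\label{reg}
A configuration $\nu$ is \emph{regular}, with data $(c_a,\m_a)_a$, if the following hold.
\begin{itemize}
\item[(R1)] $\m\ge\delta$, all gaps $d_a^\pm$ are at least $\delta$, and $N\bar u\ge(\beta\Lambda)^{-2}$.
\item[(R2)] For each $a$, $\m_a$ and $c_a$ are the mass and barycentre of $\nu$ on some interval that contains $B(c_a,1)$ and is contained in $B(c_a,3)$.
\item[(R3)] $\nu(\dd>\beta^{-1/3})\le\beta^{-2}$ and $\la\nu,\psi(\dd)\ra\le\beta^2\Lambda^2$.
\end{itemize}
\end{defn}

Here $B(c,z):=[c-z,c+z]$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(e^{-A\beta})$ for every $A$. This bound, and all error terms below, are uniform over regular initial configurations.

\begin{prop}\label{step}
Let $\nu_0$ be regular. Let $\m_a'$ and $c_a'$ be the mass and barycentre of $\nu_T$ on $B(c_a,2)$. There are orthogonal continuous martingales $M_a$, whose brackets grow at rate at most $C/(N\beta)$, such that w.o.p.
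\begin{align}
\m_a'-\m_a&=\mathfrak t\sum_\pm\frac{U(\m_{a\pm1})-U(\m_a)}{d_a^\pm}+o\big(\mathfrak t\,U(\m)\big),\label{stepm}\\
\ell(c_a'-c_a)&=\frac\ell{\m_a}M_a(T)+o\big(\mathfrak t\,U(\m)\big),\qquad[M_a]_T=\frac{2T}{N\beta}\,(\m_a+o(1)).\label{stepc}
\end{align}
Moreover, w.o.p., $\nu_T$ satisfies {\rm(R2)} and {\rm(R3)} with the new data, and $\nu_t(B(c_a,1))=\m_a+o(1)$ for all $t\le T$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm2} under Proposition \ref{step}]
The initial configuration is regular, since $\Theta\le CN$ gives $Nu(m_1^N)\ge c/(\beta\Lambda)$. Iterate the proposition, using a superscript $n$ for the data after $n$ steps. Stop when $\m_1^n<\delta$, or a gap is smaller than $\delta$, or a conclusion of the proposition fails.

As long as the other masses exceed $m_1$ by a fixed amount, $U(\m_a^n)=o(U(\m_1^n))$ for $a\ne1$. Then \eqref{stepm} gives
\begin{equation}\label{loss}
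\m_1^n-\m_1^{n+1}=(1+o(1))\,\mathfrak t\,U(\m_1^n)\Big(\frac1{d_1^{+,n}}+\frac1{d_1^{-,n}}\Big).
\end{equation}
So $\m_1^n$ decreases, the last condition in (R1) persists, and $\sum_n\mathfrak t\,U(\m_1^n)\le C$. Consequently, the error terms in \eqref{stepm} and \eqref{stepc} add up to $o(1)$. In particular, the other masses decrease by at most $o(1)$ in total, so the proviso holds throughout.

The increment \eqref{loss} is $o(1/\beta)$, and $(1/U)'=(1+o(1))\beta\Delta/U$ on $[\delta/2,1]$. Therefore
\begin{equation}\label{clock}
\frac{U(\m_1^{n+1})^{-1}-U(\m_1^n)^{-1}}{U(m_1^N)^{-1}}=-(1+o(1))\,\frac{\mathfrak t}\Theta\Big(\frac1{d_1^{+,n}}+\frac1{d_1^{-,n}}\Big).
\end{equation}
It follows that there are at most $\Theta/\mathfrak t\le e^{C\beta}$ steps. With probability tending to $1$, no step fails. Note also that $\mathfrak t/\Theta\to0$.

Once cluster $1$ has lost mass $\beta^{-1/2}$, we have $U(m_1^N)/U(\m_1^n)=o(1)$. By \eqref{clock}, only a time $o(\Theta)$ then remains. Before this final period, $\m_a^n=m_a+o(1)$ for all $a$.

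Concatenate the martingales $\ell M_a/\m_a$ of the successive steps and measure time in units of $\Theta$. After the stopping time, continue them by independent copies of the increments of $\xi_a$. By \eqref{stepc}, their brackets converge in probability to $2\vartheta t/m_a$. The martingale central limit theorem \cite[Theorem 7.1.4]{EK} and Skorokhod's representation give a coupling in which $\ell c_a^n-\xi_a(n\mathfrak t/\Theta)\to0$, uniformly up to the stopping time. Summing \eqref{clock}, we obtain
\begin{equation}\label{clock2}
\frac{U(m_1^N)}{U(\m_1^n)}=1-\int_0^{n\mathfrak t/\Theta}\Big(\frac1{d^+(s)}+\frac1{d^-(s)}\Big)ds+o(1).
\end{equation}

Suppose that $t<\zeta$ and that all gaps of $\xi$ exceed $2\delta$ on $[0,t]$. By \eqref{clock2}, the iteration does not stop before time $\Theta t$, and cluster $1$ loses only $O(1/\beta)$ by then. This gives (1) on that event.

Suppose now that $\zeta<\zeta_*$ and that all gaps of $\xi$ exceed $2\delta$ on $[0,\zeta]$. By \eqref{clock2}, the iteration stops at time $(\zeta+o(1))\Theta$, with $\m_1^n=\delta+o(1)$. All but $o(1)$ of the loss takes place in the final period, when the gaps are $d^\pm(\zeta)+o(1)$. By \eqref{stepm}, the mass $m_1-\delta$ passes to clusters $2$ and $k$ in the ratio $1/d^+(\zeta):1/d^-(\zeta)$, up to $o(1)$. So \eqref{lever} holds at the stopping time, up to an error $\delta+o(1)$. A diagonal argument with $\delta\to0$ completes the proof.
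\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
If $\beta/\log N\to\infty$, then \eqref{cold} holds. Otherwise $\log N\ge c\beta$ along a subsequence. Take $k=2$ and $m_1<\min(c/\Delta,1/2)$. Then \eqref{warm} holds along this subsequence with $\vartheta=0$. By \eqref{lever}, cluster $1$ has disappeared at a time $o(N)$, which rules out locally uniform convergence to $\mu^\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Start the particles independently with law $\rho_0$. For a bounded measurable interaction, the McKean--Vlasov process is unique in law, and the empirical measure of the particle paths converges to its law in probability \cite{Lac}. Hence, for fixed $\beta$ and $\ell$, $\mu^N(t)\to\rho_t$ uniformly on bounded time intervals.

For each $(\beta,\ell)$, choose $N$ so large that the error on $[0,\Theta]$, the ratio $\Theta/N$, and the quantities $\beta|m_a^N-m_a|$ tend to $0$ in probability. Apply Theorem \ref{thm2} conditionally on the initial positions, noting that $\zeta\le1/4$. Since $\rho$ is deterministic, any typical value of $\tau_N$ serves as the required time.
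\end{proof}

\section{Proof of Proposition \ref{step}}\label{sec4}

Fix a regular $\nu_0$ and keep its data frozen during the step. On $[0,\Lambda/2]$, the definitions give
\begin{equation}\label{psi}
\frac\psi\Lambda\le\psi'\le e^{\beta G}\le C\beta(1+\psi),\qquad\m(w+\Delta)-\frac\alpha8\le G\le(1-\eps)\,\m\Delta .
\end{equation}
For the third inequality, integrate $\psi'$ over $[x-1/\beta,x]$ when $x\ge\eps+1/\beta$.

Let $H_t:=\la\nu_t,\psi(\dd)\ra$, and let $\tau$ be the minimum of $T$ and the first time at which $H=2\beta^2\Lambda^2$. Put $\vv:=\bar u\,e^{\alpha\beta/4}$. By \eqref{psi}, for $t\le\tau$,
\begin{equation}\label{vap}
\big\la\nu_t,e^{\beta\m\,w(\dd)}\big\ra\le\vv,\qquad\nu_t(\dd\ge1)\le\vv,\qquad\nu_t(\dd\ge r)\le e^{-10\alpha\beta}.
\end{equation}
The last two bounds follow from the first, because $\m(w(r)+\Delta)\ge20\alpha$. By (R1), we also have
\[
\vv\le e^{-10\alpha\beta},\qquad 1/N\le\bar u\,e^{o(\beta)}\le e^{-10\alpha\beta}.
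\]
Let $\chi_a$ be a fixed smooth cutoff, equal to $1$ on $B(c_a,2)$ and supported in $B(c_a,3)$.

\subsection{Shape of the Clusters}

Let $\Phi_a$ be the distribution function, and $\mathsf g_a$ the density, of the centred Gaussian law with variance $1/(\beta q\m_a)$. Put $t_0:=\log^2\beta$.

\begin{lem}\label{shape}
W.o.p., for all $t\le\tau$ and all $a$,
\begin{equation}\label{frozen}
\la\nu_t,\chi_a\ra=\m_a+O(e^{-\alpha\beta}),\qquad\la\nu_t,(x-c_a)\chi_a\ra=O(e^{-\alpha\beta}),
\end{equation}
and $\nu_t(\dd>2\beta^{-1/3})\le2\beta^{-2}$. Moreover, for $t_0\le t\le\tau$ and $|x|\le3$, we have $\nu_t(\dd>\beta^{-1/3}/2)\le\beta^{-2}$ and
\begin{equation}\label{gauss}
\big|\nu_t([c_a-4,c_a+x])-\m_a\Phi_a(x)\big|\le e_a(x),
\end{equation}
where $e_a(x):=\beta^{-2}+\Phi_a(x+\beta^{-11/10})-\Phi_a(x-\beta^{-11/10})$.
\end{lem}

\begin{proof}
The test functions in \eqref{frozen} are affine on each $B(c_b,2)$. By \eqref{ito} and \eqref{pair}, their drifts are $O(\nu_t(\dd\ge1))=O(\vv)$. Their brackets are $O(T/N)$. Together with (R2), this proves \eqref{frozen}.

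Fix a multiple $s$ of $t_0$ and condition on the past at time $s\le\tau$. Let $\mathcal C_a$ be the set of particles in $B(c_a,r)$ at time $s$. It has mass $\m_a+O(e^{-\alpha\beta})$. For $i\in\mathcal C_a$, let
\[
dZ^i=-q\m_aZ^i\,dt+\sqrt{2/\beta}\,dB^i,\qquad Z^i_s=0 .
\]
These processes are independent. Call $i$ \emph{calm} if, on $[s,s+2t_0]$, we have $|Z^i|\le\beta^{-2/5}$ and $Z^i$ oscillates by at most $\beta^{-2}$ on every interval of length $\beta^{-4}$. A particle fails to be calm with probability at most $\exp(-\beta^{1/6})$.

Recall that $N\ge e^{10\alpha\beta}$. The inequalities of Hoeffding and of Dvoretzky--Kiefer--Wolfowitz show that, w.o.p.,
\begin{itemize}
\item the particles of $\mathcal C_a$ that are not calm have mass at most $\beta^{-3}$;
\item at each multiple of $\beta^{-4}$ in $[s+t_0,s+2t_0]$, the empirical distribution function of $(Z^i)_{i\in\mathcal C_a}$ is within $\beta^{-3}$ of $\Phi_a$.
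\end{itemize}

For calm $i\in\mathcal C_a$, put $\tilde Y^i:=Y^i-Z^i$, and let $D$ be the diameter of these points. Suppose that, for every $a$, they lie in $B(c_a,2r)$. Since $w''(x)=q+O(x^2)$,
\begin{equation}\label{tilde}
\frac{d\tilde Y^i}{dt}=-\frac1N\sum_jw'(\tilde Y^i-\tilde Y^j)+\frac qN\sum_jZ^j+O\big(\beta^{-2/5}D^2+\beta^{-6/5}\big),
\end{equation}
where $j$ runs over the calm particles of $\mathcal C_a$. The extreme points thus move outward at speed $O(\beta^{-2/5})$, so our supposition holds on all of $[s,s+2t_0]$. The second term in \eqref{tilde} does not depend on $i$, and $w''\ge q/2$ on $[-4r,4r]$. Hence
\[
\dot D\le-q\delta D/4+C\beta^{-6/5},
\]
and $D\le C\beta^{-6/5}$ on $[s+t_0,s+2t_0]$.

On this interval, the calm particles therefore satisfy $Y^i_t=y_t+Z^i_{t'}+O(\beta^{-6/5})$. Here $y_t$ does not depend on $i$, and $t'$ is the nearest of the above multiples of $\beta^{-4}$. The mean of the calm $Z^i_{t'}$ is $O(\beta^{-3})$. For $t\le\tau$, \eqref{frozen} then gives $y_t=c_a+O(\beta^{-6/5})$. A union bound over $s$ proves the claims for $t\ge t_0$.

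For $t\le t_0$, take $s=0$ and let $\mathcal C_a$ consist of the particles in $B(c_a,\beta^{-1/3})$. By (R3), the outward speed is again $O(\beta^{-2/5})$, and $t_0\beta^{-2/5}=o(\beta^{-1/3})$. This gives the remaining claim.
\end{proof}

\subsection{Upper Bound on the Vapour}

\begin{lem}\label{lyap}
W.o.p., $\tau=T$ and $H_T\le C\beta\Lambda^2$.
\end{lem}

\begin{proof}
Work on the event of Lemma \ref{shape}, with $t\le\tau$. Let $F$ be the drift of a particle toward its nearest centre $c_a$. We bound $\beta^{-1}\psi''-F\psi'$ at the point $\dd$.
\begin{itemize}
\item If $\dd\le\eps$, it is at most $C$.
\item If $\eps<\dd<1-\eps$, then $F=\m_aw'(\dd)+o(1)$. So it equals $(G'-F)\psi'\le-c\psi'$.
\item If $\dd\ge1-\eps$, every particle in $B(c_a,r)$ pulls inward or not at all. So $F\ge-Ce^{-10\alpha\beta}$ by \eqref{vap}, and the expression is at most $-\psi'/(2\beta\Lambda)$.
\end{itemize}
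The function $\psi(\dd)$ has concave kinks at the midpoints of the gaps, which add nonpositive local time terms. By \eqref{psi},
\[
dH\le(C-\lambda H)\,dt+dM,\qquad\lambda:=1/(2\beta\Lambda^2).
\]
By \eqref{psi} and (R1), the bracket of $M$ grows at rate at most
\[
CN^{-1}e^{(1-\eps)\beta\Delta\m}(1+H)\le e^{-\eps\delta\Delta\beta/2}.
\]
So w.o.p.\ $M$ oscillates by at most $1$ on each interval $[j/\lambda,(j+1)/\lambda]\cap[0,\tau]$. Integrating by parts on these intervals gives $H_t\le e^{-\lambda t}H_0+C/\lambda$ for $t\le\tau$. Both claims follow.
\end{proof}

Call a quantity \emph{negligible} if it is $O(T\bar u\,e^{-\alpha\beta/4})$. The quantities $e^{o(\beta)}\vv$ and $e^{o(\beta)}T\vv^2$ are negligible. So is, w.o.p., any martingale whose bracket is at most
\[
e^{o(\beta)}T\vv/N\le(T\bar u)^2e^{-3\alpha\beta/4+o(\beta)} .
\]

\subsection{Profile of the Vapour}

Let $\varrho$ be the continuous function on $\mathbb R/\Lambda\mathbb Z$ which is affine between consecutive centres and satisfies $\varrho(c_a)=u(\m_a)$.

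\begin{lem}\label{profile}
Let $Q$ be a deterministic function with $|Q|\le1$ that vanishes on $\{\dd\le3\}$. Then, w.o.p.,
\[
\frac1T\int_0^T\la\nu_t,Q\ra\,dt=\int Q\varrho\,dx+o(\bar u\Lambda).
\]
\end{lem}

\begin{proof}
\emph{The reference potential.} Let $V:=\sum_a\m_a\chi_a\cdot(w*\mathsf g_a)(\cdot-c_a)$. Then $V\le0$, $V=0$ on $\{\dd\ge3\}$, and $V\le\m\,w(\dd)+o(1)$. We claim that, w.o.p., for $t_0\le t\le T$,
\begin{equation}\label{env}
|w'*\nu_t-V'|\le\mathsf e,\qquad\text{where $\mathsf e$ is deterministic and bounded, and }\int\mathsf e=o(1/\beta).
\end{equation}
Where $\dd\ge2$, both terms are $O(e^{-c\beta})$, by \eqref{vap} and the Gaussian tails. At $c_a+x$ with $|x|\le2$, integrate by parts and use \eqref{gauss}. The difference is at most $\int e_a(x-y)\,|w''|(dy)$, where $w''$ is regarded as a finite measure on $[-1,1]$. Since $\int_{-3}^3e_a=O(\beta^{-11/10})$, the claim follows.

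\emph{The test function.} We may assume that $Q$ is supported in one gap, which we write as $[c_a,c_{a+1}]=[0,d]$. Fix a smooth probability density $b$ with support in $(0,1)$. Put $b_0(x):=\sqrt\beta\,b(\sqrt\beta x)$ and $b_d(x):=b_0(d-x)$. For either choice of sign, define on $[0,d]$
\[
\tilde Q:=Q\pm4\beta\Lambda\mathsf e,\qquad g(x):=\beta\int_0^x(Ab_0+Bb_d-\tilde Q),\qquad f(x):=\int_0^xe^{\beta V}g .
\]
The constants $A,B$ are determined by the two linear conditions $g(d)=f(d)=0$. The first condition reads $A+B=\int_0^d\tilde Q$. For the second, note that $e^{\beta V}\le1$, with equality on $[3,d-3]$. Since $d\ge\delta\Lambda\to\infty$, \eqref{env} gives
\begin{equation}\label{AB}
A=\int Q(x)\Big(1-\frac xd\Big)dx+o(\Lambda),\qquad B=\int Q(x)\,\frac xd\,dx+o(\Lambda).
\end{equation}
In particular, $|g|\le4\beta\Lambda$. Extend $f$ by zero outside the gap, so that $f'$ is Lipschitz. On the gap,
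\[
\beta^{-1}f''-(w'*\nu_t)f'=e^{\beta V}(Ab_0+Bb_d)-Q+e^{\beta V}\big[(V'-w'*\nu_t)g\mp4\beta\Lambda\mathsf e\big].
\]
By \eqref{env}, the last term is nonpositive for one choice of sign and nonnegative for the other.

We have $|f'|\le4\beta\Lambda e^{\beta V}$. Integrating from the nearer end of the gap, we get
\[
|f|+|f'|^2\le e^{o(\beta)}e^{\beta\m\,w(\dd)} .
\]
Apply \eqref{ito} to $f$ on $[t_0,T]$. By \eqref{vap} and Lemma \ref{lyap}, the boundary terms and the martingale are negligible. So is $\int_0^{t_0}\la\nu_t,Q\ra\,dt$. Hence, up to a negligible error, $\int_0^T\la\nu_t,Q\ra\,dt$ lies between the two values of
\begin{equation}\label{source}
\int_{t_0}^T\Big(A\,\la\nu_t,e^{\beta V}b_0\ra+B\,\la\nu_t,e^{\beta V}b_d\ra\Big)dt
\end{equation}
that correspond to the two signs.

\emph{The sources.} For $0\le x\le\beta^{-1/2}$, Taylor's formula gives
\[
\beta V(x)=-\beta\Delta\m_a+\tfrac12+\tfrac12\beta q\m_ax^2+o(1).
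\]
Hence $\m_a\mathsf g_a\,e^{\beta V}=(1+o(1))\,u(\m_a)$ on the support of $b_0$. The total variation of $e^{\beta V}b_0$ is $O(u(\m_a))$, and $\sup e_a=o(1)$. By \eqref{gauss},
\[
\la\nu_t,e^{\beta V}b_0\ra=(1+o(1))\,u(\m_a).
\]
In the same way, $\la\nu_t,e^{\beta V}b_d\ra=(1+o(1))\,u(\m_{a+1})$. Inserting these values and \eqref{AB} into \eqref{source} proves the lemma.
\end{proof}

\subsection{Conclusion}

Let $\varphi_a$ be a smooth function equal to $1$ on $B(c_a,\delta\Lambda/4)$ and supported in the interior of $B(c_a,\delta\Lambda/2)$, with $|\varphi_a'|\le C/\Lambda$ and $|\varphi_a''|\le C/\Lambda^2$. Put $\tilde\varphi_a:=(x-c_a)\varphi_a$, so that $|\tilde\varphi_a'|\le C$ and $|\tilde\varphi_a''|\le C/\Lambda$.

Let $f$ be either of these functions. A pair contributes to \eqref{pair} only if both of its points lie in $\{\dd\ge1\}$. So \eqref{pair} is $O(\vv^2)$, and its time integral is negligible. By \eqref{ito} and Lemma \ref{profile}, w.o.p.,
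\begin{equation}\label{final}
\la\nu_T,f\ra-\la\nu_0,f\ra=\frac T\beta\int f''\varrho\,dx+M^f_T+o\Big(\frac{T\bar u\Lambda}\beta\,\mathfrak c_f\Big),
\end{equation}
where $\mathfrak c_f=\Lambda^{-2}$ for $f=\varphi_a$ and $\mathfrak c_f=\Lambda^{-1}$ for $f=\tilde\varphi_a$. Two integrations by parts give
\[
\int f''\varrho\,dx=f(c_a)\sum_\pm\frac{u(\m_{a\pm1})-u(\m_a)}{\Lambda d_a^\pm}.
\]

Take $f=\varphi_a$. By (R2) and \eqref{vap}, the left side of \eqref{final} is $\m_a'-\m_a+O(\vv)$. The martingale has bracket $O(T\vv/N)$ and is negligible. Since $T\bar u/(\beta\Lambda)=\mathfrak t\,U(\m)$, this is \eqref{stepm}.

Take $f=\tilde\varphi_a$ and $M_a:=M^f$. Now $f(c_a)=0$, and the left side of \eqref{final} is $\m_a'(c_a'-c_a)+O(\Lambda\vv)$. By \eqref{stepm} and \eqref{frozen}, $(\m_a'-\m_a)(c_a'-c_a)=o(T\bar u/\beta)$. This gives the first relation in \eqref{stepc}. The second follows from \eqref{ito} and \eqref{frozen}. The $M_a$ are orthogonal because the $\tilde\varphi_a$ have disjoint supports.

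By \eqref{frozen} and \eqref{vap}, $\nu_t(B(c_a,1))=\m_a+o(1)$ throughout the step, and the new data differ from the old by $O(e^{-\alpha\beta})$. So (R2) holds with the intervals $B(c_a,2)$. By \eqref{psi}, the new function $\psi(\dd)$ is at most $2(1+\psi(\dd))$ computed with the old data. Lemmas \ref{shape} and \ref{lyap} now give (R3). \qed

\appendix
\section{Estimates for the Extreme Particles}\label{secA}

For $\kappa>0$, let $\mathcal G_\kappa$ be the event that $\sqrt{2/\beta}\,|B^i_t-B^i_s|\le\kappa$ for all $i$ and all $s,t\le N^2\beta\Lambda^2$ with $|t-s|\le1$. Under \eqref{cold},
\[
\mathbb P(\mathcal G_\kappa^c)\le CN^3\beta\Lambda^2e^{-c\kappa^2\beta}\to0 .
\]
The two lemmas below concern an isolated group, on $\mathcal G_\kappa$ and within this time horizon. The first has a mirror image for $R$.

\begin{lem}\label{push}
We have $L_{t'}\ge L_t-C\kappa$ for $t\le t'\le t+1$. Moreover, given $r\in(0,1/4)$ and $m>0$, there are $s\in(0,1]$ and $c>0$ such that, for all small $\kappa$,
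\[
L_t\ge z\quad\text{and}\quad\nu_t([z+r,z+1-r])\ge m\qquad\Longrightarrow\qquad L_{t+s}\ge z+c .
\]
\end{lem}

\begin{proof}
On $[t,t+1]$, put $\tilde Y^i:=Y^i-\sqrt{2/\beta}\,(B^i-B^i_t)$ and $\tilde L:=\min_i\tilde Y^i$. Then $|\tilde L-L|\le\kappa$. The function $\tilde L$ is Lipschitz, and at almost every time its derivative is the drift of a minimizing particle $i$. Every particle lies to the right of $Y^i-2\kappa$. So the particles to the left of $Y^i$ contribute at least $-C\kappa$ to this drift, and the others contribute nonnegative amounts. This proves the first claim.

Let $s:=\min(1,r/(8\|w'\|_\infty))$ and $\kappa\le r/16$. During $[t,t+s]$ no particle moves by more than $r/4$. So mass $m$ remains in $[z+3r/4,z+1-3r/4]$. Whenever $\tilde L\le z+r/4$, this mass lies to the right of $Y^i$, at a distance in $[r/4,1-r/4]$. The drift is then at least $m\,\omega(r/4)-C\kappa\ge m\,\omega(r/4)/2$. Hence $\tilde L_{t+s}\ge z+2c$, with $2c:=\min(r/4,\,sm\,\omega(r/4)/2)$. It remains to take $\kappa\le c$.
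\end{proof}

\begin{lem}\label{contract}
Given $r\in(0,1/2)$ and $m_0>0$, there is $t_2$ such that the following holds for all small $\kappa$ and every group of mass at least $m_0$. If the diameter is at most $1-r$ at time $t$, it is at most $r$ from time $t+t_2$ on. If it is at most $r/2$ at time $t$, it is at most $r$ from time $t$ on.
\end{lem}

\begin{proof}
Suppose that the group lies in an interval of length $D\in[r/2,1-r]$. Half of its mass is then at a distance in $[r/4,1-r]$ from one of the two endpoints. By Lemma \ref{push}, that endpoint can be moved inward by $c$ after time $s$. Meanwhile, neither endpoint has to be moved outward by more than $C\kappa$.

For small $\kappa$, the diameter thus stays below $D+r/2$ during this time. At its end, the group lies in an interval of length $\max(D-c/2,r/2)$. Iterating proves both claims.
\end{proof}

\end{document}
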